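\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\GSDS}{GSDS}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Generic symmetry defect set of arbitrary varieties]{Cusps and nodes of the generic symmetry defect set of arbitrary algebraic varieties}
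\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{symmetry defect, Wigner caustic, conormal variety, generic projection}
\subjclass[2020]{14D06, 14N10, 14H50}

\begin{document}

\begin{abstract}
Let $X,Y\subset\C^N$ be irreducible nonlinear varieties of complementary dimensions. We compute the degree, the genus and the numbers of cusps and nodes of a general plane section of their generic symmetry defect set (Wigner caustic). Nothing is assumed about the singularities of $X$ and $Y$ or about their behaviour at infinity. For generic plane curves these numbers were found by Dias, Farnik and Jelonek.
\end{abstract}

\maketitle

\section{Introduction}

The midpoints of the chords joining points of a plane curve with parallel tangents form the Wigner caustic, which arose in Berry's work on semiclassical mechanics \cite{berry}. Janeczko, Jelonek and Ruas \cite{jjr} defined its complex algebraic counterpart, the symmetry defect set, as the bifurcation set of the midpoint map, and they bounded its degree. A version with one-dimensional fibres is studied in \cite{dj}. Dias, Farnik and Jelonek \cite{dfj} moved two varieties $X,Y$ by independent general affine maps and obtained the \emph{generic symmetry defect set} $\GSDS(X,Y)$. For generic plane curves of degrees $d_1,d_2\ge2$ they computed its degree and genus, and showed that its numbers of cusps and nodes are
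\begin{equation}\label{old}
12\binom{d_1}{2}\binom{d_2}{2}\quad\text{and}\quad
2\binom{d_1}{2}\binom{d_2}{2}\bigl[(d_1+d_2)^2-d_1-d_2-10\bigr].
\end{equation}

In this paper we extend their theorem to arbitrary irreducible varieties in every dimension. To a variety $Z$ we attach two plane curves: a general plane projection $A$ of a general curve section of $Z$, and the branch curve $B$ of a general plane projection of a general surface section. (A curve $Z$ is first replaced by $Z\times\C$.) For a curve $P\subset\C^2$ let $k(P)$ be the number of its tangents in a general direction. Let $c(P)$ and $n(P)$ be its numbers of cusps and nodes, worse singularities being counted with their Pl\"ucker weights. We put
\begin{equation}\label{inv}
d=\deg A,\quad m=\deg B,\quad k=k(B),\quad \kappa=c(A),\quad c=c(B).
\end{equation}
We also use two integers $\langle P,Q\rangle$ and $[P,Q]$, which are read off from the Puiseux expansions of plane curves $P,Q$ at infinity; see \eqref{pair}. The indices $1$ and $2$ refer to $X$ and $Y$. We prove:

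\medskip
\noindent{\bf Theorem \ref{main}.} {\it Let $X,Y\subset\C^N$ be irreducible nonlinear varieties with $\dim X+\dim Y=N$. A general plane section $C'$ of $\GSDS(X,Y)$ is an irreducible curve, and
\begin{align*}
\deg C'&=d_1m_2+d_2m_1,\\
k(C')&=d_1k_2+d_2k_1+m_1m_2,\\
c(C')&=d_1c_2+d_2c_1+3m_1m_2+\kappa_1m_2+\kappa_2m_1,\\
2n(C')&=\langle A_1,B_2\rangle+\langle A_2,B_1\rangle+2d_1d_2m_1m_2-k(C')-3c(C'),\\
2g(C')-2&=k(C')+c(C')-\deg C'-[A_1,B_2]-[A_2,B_1].
\end{align*}
If $X$ and $Y$ are smooth, then all singularities of $C'$ are ordinary cusps and nodes.}
\medskip

For smooth $X$ and $Y$ this gives the degrees of the hypersurface $\GSDS(X,Y)$, of its cuspidal locus and of its double locus. In the plane the formulas simplify. For a plane curve $X$ we have $m_1=k(X)$ and $\kappa_1=c(X)$. Let $g_1$ be its genus, let $\nu_1=n(X)$, and let $e_1$ be the number of points in which $X$ meets a general translate of itself.

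\medskip
\noindent{\bf Corollary \ref{curves}.} {\it Let $X,Y\subset\C^2$ be any irreducible curves other than lines. Then $\GSDS(X,Y)$ has degree $d_1m_2+d_2m_1$, genus $(m_1-1)(m_2-1)+m_1g_2+m_2g_1$, and
\begin{align*}
c&=3m_1m_2+\kappa_1m_2+\kappa_2m_1,\\
n&=m_1m_2(d_1d_2-4)+e_1\binom{m_2}{2}+e_2\binom{m_1}{2}+\nu_1m_2+\nu_2m_1.
\end{align*}
If $X$ and $Y$ have only ordinary cusps and nodes in $\C^2$, then so has $\GSDS(X,Y)$.}
\medskip

For smooth curves the numbers \eqref{old} turn out to be upper bounds, attained exactly when both curves are transversal to the line at infinity (Corollary \ref{max}). We do not count the singularities of codimension three or more in $\C^N$. Proposition \ref{swallow} shows that the number of swallowtails is already not determined by the invariants above.

In the plane, $\GSDS(X,Y)$ is a convolution of two curves in the sense of \cite{vl}, and its degree and genus can also be found by elementary means. If $Y$ is a circle it is a parallel curve, whose characters are classical \cite{sal,fn}. In higher dimensions, the classical formulas for branch curves (see \cite{cmt}) apply when a general surface section of the projective closure of $X\times Y$ is smooth and transversal to the hyperplane at infinity. The difficulty in general lies in the singularities of $C'$ at infinity.

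We work with conormal varieties. Their bidegrees in the affine setting were studied by Maxim, Rodriguez, Wang and Wu \cite{mrww}, and their relation to irreducibility of discriminants is treated in \cite{lz}. We obtain the cusps from a logarithmic adjunction formula. As in \cite{dfj}, the nodes are then found from the branches at infinity. To describe these branches we specialize the conormal variety to the cone at infinity, which is the analogue at infinity of the aur\'eole of L\^e and Teissier \cite{lt}. The main point is that the orders of contact between the sheets of this specialization are exactly the orders of contact between the branches of the discriminant.

\section{Symmetry defect set and conormal varieties}

All varieties are complex. A subvariety of an affine space is called linear if it is an affine subspace.

\begin{definition}
Let $X,Y\subset\C^N$ be irreducible varieties with $\dim X+\dim Y=N$. Let $G,H$ be general affine automorphisms of $\C^N$ and put $\Phi(x,y)=(G(x)+H(y))/2$. We denote by $\GSDS(X,Y)$ the closure of the set of critical values of $\Phi$ on $\Reg X\times\Reg Y$.
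\end{definition}

The map $\Phi$ is a general affine map $\C^{2N}\to\C^N$, so it is finite on $X\times Y$. Hence $\GSDS(X,Y)$ is a hypersurface or is empty. For smooth $X,Y$ it is the bifurcation set of $\Phi$, that is, the set defined in \cite{dfj}.

\begin{definition}
Let $Z$ be an irreducible nonlinear affine variety of dimension at least $2$. Let $\Gamma$ and $S$ be its general linear sections of dimensions $1$ and $2$, and let $\pi$ be a general linear map to $\C^2$. We put $A_Z=\pi(\Gamma)$, and we let $B_Z$ be the closure of the set of critical values of $\pi|_{\Reg S}$. If $Z$ is a curve, we put $A_Z=A_{Z\times\C}$ and $B_Z=B_{Z\times\C}$.
\end{definition}

All invariants of plane curves used below are constant on a Zariski open subset of any irreducible family, so they do not depend on the general choices. General sections of $Z\times\C$ of dimension at most $\dim Z$ are affinely isomorphic to general sections of $Z$. Thus $A_Z$ and $B_Z$ do not change if we multiply $Z$ by $\C$ or enlarge the ambient space.

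The map $\Phi$ is transversal on $\Reg X\times\Reg Y$ to a general plane, and the preimage of this plane is a general surface section of $X\times Y$. Therefore \emph{a general plane section of $\GSDS(X,Y)$ is $B_{X\times Y}$}. We will use the following case of Mather's theorem \cite{math}.

\begin{theorem}\label{mather}
Let $Z\subset\C^M$ be a smooth locally closed subvariety of dimension $N\le3$. All multigerms of a general linear map $Z\to\C^N$ are stable. In particular, every point of a fibre has multiplicity at most $N+1$, and for $N=2$ the discriminant of every multigerm is empty, smooth, an ordinary cusp or a node.
\end{theorem}

Let $P\subset\C^2$ be a reduced curve with normalization $\widetilde P$. The number $k(P)$ counts the smooth points whose tangent has a given general direction. We put
$$c(P)=\sum_\gamma(\mult\gamma-1),\qquad n(P)=\sum_{p\in P}\delta_p-c(P),$$
where $\gamma$ runs over the branches centred in $\C^2$ and $\delta_p$ is the delta invariant. If $P$ has only ordinary cusps and nodes, these are their numbers.

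In general linear coordinates $P$ has an equation $f=\prod_\varphi(y-\varphi(x))$, where the \emph{roots} $\varphi$ are Puiseux series at $x=\infty$. Let $\deg\varphi$ be the largest exponent in $\varphi$, with $\deg0=-\infty$. Every root has $\deg\varphi\le1$.

\begin{lemma}\label{pl}
We have
$$\chi(\widetilde P)=\deg P-k(P)-c(P),\qquad \sum_{\varphi\ne\varphi'}\deg(\varphi-\varphi')=k(P)+2n(P)+3c(P),$$
where the sum is over ordered pairs of roots.
\end{lemma}

\begin{proof}
The form $dx$ has $k(P)+c(P)$ zeros on $\widetilde P$, so the first equality is the Riemann--Hurwitz formula. The sum is the degree of the discriminant of $f$ with respect to $y$, that is, the intersection number of $f$ and $f_y$ in $\C^2$. The local intersection number at $p$ is $2\delta_p+\sum_\gamma\ord_\gamma dx$, where $\gamma$ runs over the branches at $p$. Summing over $p$ gives the second equality.
\end{proof}

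For curves $P,Q$ with roots $\varphi,\psi$ we define
\begin{equation}\label{pair}
\begin{split}
\langle P,Q\rangle&=\sum_{(\varphi,\psi)\ne(\varphi',\psi')}\max\{\deg(\varphi-\varphi'),\deg(\psi-\psi')\},\\
[P,Q]&=\sum_{\gamma,\gamma'}\gcd(i_\gamma,i_{\gamma'}).
\end{split}
\end{equation}
The first sum is again over ordered pairs. In the second, $\gamma$ and $\gamma'$ run over the branches at infinity of $P$ and $Q$, and $i_\gamma$ is the intersection number of $\gamma$ with the line at infinity.

Now let $V=\C^M$ and let $Z\subset V$ be irreducible of dimension $N$. Its \emph{conormal variety} $\cN_Z\subset V\times V^*$ is the closure of
$$\{(z,\xi):\ z\in\Reg Z,\ \xi|_{T_zZ}=0\}.$$
Conormal varieties are exactly the irreducible $M$-dimensional subvarieties of $V\times V^*$ which are invariant under scaling of $\xi$ and on which the form $\theta=\xi(dz)$ vanishes. They are Lagrangian for $d\theta$, and $\cN_{X\times Y}=\cN_X\times\cN_Y$. We write $\PP\cN_Z\subset V\times\PP V^*$ for the projectivization.

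For $0\le j<M$, general linear forms $\ell_0,\dots,\ell_j$ and general constants $a_1,\dots,a_j$, put
$$T_j=\{(z,\xi):\ \ell_i(z)=a_i\ (1\le i\le j),\ \xi\in\ell_0+\spn(\ell_1,\dots,\ell_j)\}.$$
This is an affine subspace of dimension $M$. We set $b_j(Z)=\#(\cN_Z\cap T_j)$. Then $b_N(Z)=\deg Z$ and $b_j(Z)=0$ for $j>N$.

\begin{lemma}\label{sep}
Let $\cM$ be a finite union of conormal varieties. For a general $T_j$:
\begin{enumerate}
\item[(a)] $T_j$ meets $\cM$ transversally, at smooth points lying outside any given nowhere dense algebraic subset of $\cM$;
\item[(b)] no $(z,\xi)\in\cM$ satisfies $\ell_i(z)=a_i$ $(1\le i\le j)$ and $0\ne\xi\in\spn(\ell_1,\dots,\ell_j)$;
\item[(c)] the function $\ell_0(z)$ is injective on $\cM\cap T_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The affine group of $V$ acts transitively on $V\times(V^*\setminus0)$, so (a) follows from Kleiman's theorem on general translates \cite{kl}. So does (b), since its conditions have codimension $M$ in $V\times\PP V^*$, while $\dim\PP\cM=M-1$.

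By (a), each point $(z,\xi)\in\cM\cap T_j$ depends holomorphically on $\ell_0,a_1,\dots,a_j$. Write $\xi=\ell_0+\sum\mu_i\ell_i$ and denote by a dot the derivative along a variation of these parameters. Since $\xi(\dot z)=0$ and $\ell_i(\dot z)=\dot a_i$, the derivative of the value $\ell_0(z)$ is
$$\dot\ell_0(z)-\sum\mu_i\dot a_i .$$
Thus the differential of this value determines $z$ and $\xi$. Distinct points therefore give distinct functions of the parameters, which proves (c).
\end{proof}

For $1\le j<M$ put
$$C_j=\{(z,[\xi])\in\PP\cN_Z:\ \ell_i(z)=a_i\ (2\le i\le j),\ \xi\in\spn(\ell_0,\dots,\ell_j)\}.$$
By Kleiman's theorem $C_j$ is a curve, possibly empty, with no component over $\Sing Z$.

\begin{lemma}\label{polar}
Let $Z$ be nonlinear with $N\ge2$, and write $P_N=A_Z$, $P_{N-1}=B_Z$. For $j\in\{N-1,N\}$ the map $\pi=(\ell_1,\ell_0)$ sends $C_j$ birationally onto $P_j$, and
$$\deg P_j=b_j(Z),\qquad k(P_j)=b_{j-1}(Z).$$
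\end{lemma}

\begin{proof}
The equations $\ell_i=a_i$, $2\le i\le j$, cut out $\Gamma$ if $j=N$ and $S$ if $j=N-1$. Over a smooth point of this section, the points of $C_j$ correspond to those $(\mu_0:\mu_1)$ for which $\mu_0\ell_0+\mu_1\ell_1$ vanishes on the tangent space. By a dimension count, $\ell_0$ and $\ell_1$ never both vanish on it. So $C_N$ is birational to $\Gamma$, and $C_{N-1}$ is birational to the critical curve of $\pi|_{\Reg S}$. Moreover $\pi$ is finite on $\Gamma$ and on $S$.

Replacing $\ell_0,\ell_1$ by linear combinations does not change $C_j$, so $(x,y)=(\ell_1,\ell_0)$ are general coordinates for $P_j$. By Lemma \ref{sep}, the fibre of $C_j$ over a general value $x=a_1$ is $\cN_Z\cap T_j$, and $\pi$ is injective on it. This gives the birationality and the degree. The tangent to $P_j$ is given by $\mu_0dy+\mu_1dx=0$. It is horizontal when $\mu_1=0$, and these points form the set $\cN_Z\cap T_{j-1}$ for the forms $\ell_0,\ell_2,\dots,\ell_j$.
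\end{proof}

In the notation \eqref{inv} we obtain
\begin{equation}\label{dmk}
d=b_N(Z)=\deg Z,\qquad m=b_{N-1}(Z)=k(A_Z),\qquad k=b_{N-2}(Z).
\end{equation}
Since $A_Z$ is irreducible of degree $d\ge2$, we have $m>0$.

\section{The conormal variety of a product}

In this section $Z\subset V$ is any irreducible variety of codimension at least $2$. A \emph{model} of $Z$ is a resolution $\Lambda$ of the closure of $\PP\cN_Z$ in $\PP^M\times\PP V^*$ such that the reduced preimage $D$ of the hyperplane at infinity has simple normal crossings. Let $K$ be the canonical class of $\Lambda$, and let $h,\zeta$ be the pullbacks of the two hyperplane classes. Then $h^{N+1}=0$. Put
$$\lambda_j(Z)=(K+D)\,h^j\zeta^{M-2-j}\qquad(0\le j\le N),$$
and $\lambda_j(Z)=0$ for $j>N$. The first equality of the next lemma is due to Maxim, Rodriguez, Wang and Wu \cite{mrww}. The second shows that $\lambda_j$ does not depend on the model.

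\begin{lemma}\label{adj}
We have $b_j=h^j\zeta^{M-1-j}$, and for $1\le j\le N+1$
$$-\chi(\widetilde C_j)=\lambda_{j-1}+(j-1)b_j+(M-1-j)b_{j-1}.$$
\end{lemma}

\begin{proof}
The image of a point of $D$ is the limit of an arc $(z(\tau),[\xi(\tau)])$ in $\PP\cN_Z$ with $\xi(0)\ne0$ and $z(\tau)=\tau^{-q}v+\cdots$, where $q>0$ and $v\ne0$. From $\xi(\tau)(z'(\tau))=0$ we get $\xi(0)(v)=0$. Hence $D$ maps into
$$F=\{([v],[\xi])\in\PP V\times\PP V^*:\ \xi(v)=0\}.$$
The affine group acts transitively both on $F$ and on $V\times\PP V^*$.

Let $W=\spn(\ell_0,\dots,\ell_j)$. For $r=1,2$ put
$$L_r=\{\ell_i=a_i\ (r\le i\le j)\},\qquad E_r=\overline{L_r}\times\PP W.$$
Then $E_r$ is cut out in $\PP^M\times\PP V^*$ by $M-r$ linear equations. The scheme $E_r\cap F$ is defined in a product of two projective spaces by the bilinear form $\xi(v)$, which is nonzero there because $\ell_0$ is not constant on $L_r$. So $E_r\cap F$ is reduced and has codimension $M-r$ in $F$. We apply Kleiman's theorem to $\Lambda\setminus D\to V\times\PP V^*$ and to $D\to F$, recalling that $\dim D=M-2$.

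The preimage of $E_1$ misses $D$. It is finite and reduced, and it lies in the locus where the resolution is an isomorphism. By Lemma \ref{sep}(b) it has $b_j$ points, which proves the first equality.

The preimage of $E_2$ is a smooth complete curve. It is transversal to $D$ at smooth points of $D$, and its part outside $D$ is $\widetilde C_j$. The adjunction formula gives
$$-\chi(\widetilde C_j)=\bigl(K+D+(j-1)h+(M-1-j)\zeta\bigr)\,h^{j-1}\zeta^{M-1-j},$$
which is the second equality.
\end{proof}

\begin{proposition}\label{prod}
Let $X\subset V_1$ and $Y\subset V_2$ be irreducible of codimension at least $2$. Then
\begin{align*}
b_j(X\times Y)&=\sum_{r+s=j}b_r(X)b_s(Y),\\
\lambda_j(X\times Y)&=\sum_{r+s=j}\bigl(\lambda_r(X)b_s(Y)+b_r(X)\lambda_s(Y)\bigr).
\end{align*}
\end{proposition}

\begin{proof}
Put $M=\dim V_1+\dim V_2$. We may assume $j\le\dim(X\times Y)\le M-4$. Take models $\Lambda_1,\Lambda_2$, with maps to the projective spaces given by sections $(s_1:\mathbf x)$ and $(s_2:\mathbf y)$. Here the divisor $H_i$ of $s_i$ has support $D_i$. The rational map from $\Lambda_1\times\Lambda_2$ to $\PP^M$ is $(s_1s_2:s_2\mathbf x:s_1\mathbf y)$, and its base ideal is $(s_1,s_2)$.

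This ideal is monomial with respect to $D_1+D_2$. It can therefore be made invertible by a sequence $\Lambda'\to\Lambda_1\times\Lambda_2$ of blow-ups of intersections of boundary components \cite{gow}. Under such blow-ups the class $K+D$ pulls back to the class $K+D$. Let $E$ be the exceptional divisor defined by the ideal. The divisors $H_1-E$ and $H_2-E$ are effective and disjoint. The hyperplane at infinity pulls back to $H_1+H_2-E$, whose support is the whole boundary. Thus $h=h_1+h_2-E$ and
$$(h-h_1)(h-h_2)=0.$$

Let $\Lambda\to\Lambda'$ be the bundle of lines in $\mathcal O(-\zeta_1)\oplus\mathcal O(-\zeta_2)$. Since $\cN_{X\times Y}=\cN_X\times\cN_Y$, it is a model of $X\times Y$. On it we have $(\zeta-\zeta_1)(\zeta-\zeta_2)=0$ and
\begin{equation}\label{can}
K+D=(K_1+D_1+\zeta_1)+(K_2+D_2+\zeta_2)-2\zeta .
\end{equation}
Let $f\colon\Lambda\to\Lambda_1\times\Lambda_2$ be the projection. The pushforward of $E$ is zero, so the two quadratic relations give by induction
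$$f_*(h^j\zeta^{l+1})=\Bigl(\sum_{r+s=j}h_1^rh_2^s\Bigr)\Bigl(\sum_{r+s=l}\zeta_1^r\zeta_2^s\Bigr).$$
For $l=M-2-j$ this is the first formula. Multiplying \eqref{can} by $h^j\zeta^{M-2-j}$ we get
\begin{multline*}
\lambda_j(X\times Y)=\sum_{r+s=j}\bigl(\lambda_r(X)+b_r(X)\bigr)b_s(Y)\\
+\sum_{r+s=j}b_r(X)\bigl(\lambda_s(Y)+b_s(Y)\bigr)-2b_j(X\times Y),
\end{multline*}
and the second formula follows from the first.
\end{proof}

\section{The branches at infinity}

By a \emph{configuration} we mean a finite set $R$ with a permutation, called the monodromy, and a symmetric function $\rho$ on $R\times R$. We require that $\rho=-\infty$ on the diagonal and that $\rho$ is a rational number $\le1$ elsewhere. The roots of a plane curve $P$ form a configuration $R(P)$, with $\rho(\varphi,\varphi')=\deg(\varphi-\varphi')$ and the monodromy around $x=\infty$. The orbits of the monodromy correspond to the branches $\gamma$ at infinity and have lengths $i_\gamma$.

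The \emph{sum} $R+R'$ is the disjoint union, with $\rho=1$ between the two parts. The \emph{product} $RR'$ is the Cartesian product with the diagonal monodromy and
$$\rho\bigl((\sigma,\sigma'),(\omega,\omega')\bigr)=\max\{\rho(\sigma,\omega),\rho(\sigma',\omega')\}.$$
Since $\rho\le1$, the product is distributive over the sum.

Let $Z\subset V$ be irreducible and nonlinear, of dimension $N\ge2$. Let $\cL\subset V\times V^*\times\C$ be the closure of
$$\{(tz,\xi,t):\ (z,\xi)\in\cN_Z,\ t\ne0\},$$
and let $\cL_t$ be its reduced fibre over $t$. Then $\cL_t=\cN_{tZ}$ for $t\ne0$. The fibre $\cL_0$ has pure dimension $M$ and lies over the cone at infinity of $Z$.

\begin{lemma}\label{sheets}
Every irreducible component $\cM$ of $\cL_0$ is the conormal variety of a variety of dimension at most $N$. Let $p$ be a general point of $\cM$, let $(u,w)\in\C^M\times\C^M$ be general linear coordinates on $V\times V^*$, and let $q$ be sufficiently divisible. Then near $p$ and for small $\tau$, the set $\cL_{\tau^q}$ is a finite union of graphs $w=w_\sigma(u,\tau)$ with $w_\sigma$ holomorphic. For $\sigma\ne\sigma'$ there is an integer $\alpha=\alpha(\sigma,\sigma')\ge1$ such that
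\begin{equation}\label{diff}
w_\sigma-w_{\sigma'}=\tau^{\alpha}v(u)+O(\tau^{\alpha+1}),\qquad\theta_p\bigl(0,v(u(p))\bigr)\ne0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Sigma$ be the closure of the set of points of $\cL\setminus\cL_0$ at which $(u,t)\colon\cL\to\C^{M+1}$ is not \'etale. Then $\dim\Sigma\le M$, so $\dim(\Sigma\cap\cL_0)<M$. Let $\cM^\circ$ be the set of points of $\cM$ which lie neither on $\Sigma$ nor on another component of $\cL_0$, and at which $u|_\cM$ is \'etale.

At $p\in\cM^\circ$ the germ of $(u,t)$ is finite. Over the product of a polydisc and a punctured disc it is an unramified covering. This covering becomes trivial after the substitution $t=\tau^q$, and its sections $w_\sigma$ extend to $\tau=0$ by Riemann's theorem. The graph of each $w_\sigma(u,0)$ is $\cM$. The form $\theta$ vanishes on the graphs for each fixed $\tau\ne0$, hence also on $\cM$. As $\cM$ is invariant under scaling of $\xi$, it is the conormal variety of a subvariety of the cone at infinity.

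Define $\alpha$ and $v\not\equiv0$ by the expansion in \eqref{diff}. Write the vector field $(0,v)$ along $\cM$ as $(\dot z,\dot\xi)$ in the original coordinates. Subtract the equations $\xi(dz)=0$ of the two graphs and take the coefficient of $\tau^\alpha$. We get
$$\dot\xi(dz)+\xi(d\dot z)=0\quad\text{on }\cM .$$
Suppose that $\theta(0,v)=\xi(\dot z)$ vanishes identically. Differentiating it and subtracting, we obtain $\dot\xi(dz)-d\xi(\dot z)=0$. This says that $(0,v)$ is $d\theta$-orthogonal to $\cM$. Since $\cM$ is Lagrangian, $(0,v)$ is tangent to $\cM$. But $\cM$ is a graph over $u$, so $v\equiv0$, a contradiction.

Finally, the $w_\sigma$ are algebraic functions, hence so is $\theta(0,v)$. As it is nonzero, its branches vanish only over a proper algebraic subset of $\cM$.
\end{proof}

We call these graphs the \emph{sheets} at $p$. They form a configuration $R(\cM)$, with $\rho(\sigma,\sigma')=1-\alpha(\sigma,\sigma')/q$ and the monodromy induced by $\tau\mapsto e^{2\pi i/q}\tau$. The sheets are the local irreducible components of the pullback of $\cL$ by $t=\tau^q$, and $\tau^\alpha$ generates the ideal of the intersection of two sheets in either of them. So $R(\cM)$ does not depend on the coordinates. By the proof it is locally constant on the connected set $\cM^\circ$, so it does not depend on $p$.

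\begin{proposition}\label{read}
Let $\cN_{Z_1},\dots,\cN_{Z_l}$ be the components of $\cL_0$. For $j\in\{N-1,N\}$,
$$R(P_j)\cong\sum_{i=1}^l b_j(Z_i)\,R(\cN_{Z_i}).$$
\end{proposition}

\begin{proof}
Let $T^t$ be the space $T_j$ with $(a_1,\dots,a_j)$ replaced by $(1,ta_2,\dots,ta_j)$. By Lemma \ref{polar} and its proof, for small $t\ne0$ the values of $\ell_0$ on $\cL_t\cap T^t$ are the numbers $t\varphi(1/t)$, where $\varphi$ runs over the roots of $P_j$. Any $T_j$ with $(a_1,\dots,a_j)\ne0$ takes the form $T^0$ after a change of basis in $\spn(\ell_1,\dots,\ell_j)$. Hence $T^0$ is general, and Lemma \ref{sep} applies to $\cL_0$ and $T^0$. In particular, Lemma \ref{sheets} holds at each point of $\cL_0\cap T^0$.

We claim that the sets $\cL_t\cap T^t$ stay bounded as $t\to0$. Since $j+1\ge N$, the forms $\ell_0,\dots,\ell_j$ have no common zero on the cone at infinity except the origin. Thus $|z|=O(1+\sum|\ell_i(z)|)$ on $Z$. Together with $\deg\varphi\le1$, this bounds the $V$-components. If the components $\xi$ were unbounded, a limit of $\xi/|\xi|$ would contradict Lemma \ref{sep}(b). This proves the claim, so all points of $\cL_t\cap T^t$ tend to $\cL_0\cap T^0$.

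Let $p=(z,\xi)\in\cL_0\cap T^0$. By transversality each sheet $\sigma$ at $p$ meets $T^{\tau^q}$ near $p$ in exactly one point
$$p_\sigma(\tau)=\bigl(u_\sigma(\tau),w_\sigma(u_\sigma(\tau),\tau)\bigr),$$
which depends holomorphically on $\tau$. We obtain a surjection from the pairs $(p,\sigma)$ onto the roots of $P_j$, compatible with the monodromy. It remains to compute $\deg(\varphi-\varphi')$ for the roots given by two distinct pairs; this will also prove injectivity.

If the points $p$ are different, then $t\varphi(1/t)$ and $t\varphi'(1/t)$ have different limits by Lemma \ref{sep}(c). So $\deg(\varphi-\varphi')=1$.

Now take two sheets $\sigma\ne\sigma'$ at the same point $p$. The systems of equations defining $u_\sigma$ and $u_{\sigma'}$ have invertible Jacobians and agree modulo $\tau^\alpha$. Hence $u_\sigma-u_{\sigma'}=O(\tau^\alpha)$ and
$$p_\sigma-p_{\sigma'}=\tau^\alpha\eta+O(\tau^{\alpha+1}),\qquad\eta\in\bigl(0,v(u(p))\bigr)+T_p\cL_0 .$$
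By \eqref{diff}, $\theta_p(\eta)\ne0$. On the other hand $\eta$ is parallel to $T^0$, so $\ell_1,\dots,\ell_j$ vanish on its $V$-component $\eta_V$. Since $\xi\in\ell_0+\spn(\ell_1,\dots,\ell_j)$, we get
$$\ell_0(\eta_V)=\xi(\eta_V)=\theta_p(\eta)\ne0 .$$
Thus $t\varphi(1/t)-t\varphi'(1/t)$ has order exactly $\alpha/q$ in $t$, and $\deg(\varphi-\varphi')=\rho(\sigma,\sigma')$.
\end{proof}

\begin{theorem}\label{infty}
For any irreducible nonlinear affine varieties $X$ and $Y$,
\begin{align*}
R(A_{X\times Y})&\cong R(A_X)R(A_Y),\\
R(B_{X\times Y})&\cong R(A_X)R(B_Y)+R(B_X)R(A_Y).
\end{align*}
\end{theorem}

\begin{proof}
We may assume that the dimensions $N_1,N_2$ and the codimensions of $X,Y$ are at least $2$. Put $N=N_1+N_2$ and let $M$ be the dimension of the ambient space of $X\times Y$. The fibre product $\cL(X)\times_\C\cL(Y)$ agrees with $\cL(X\times Y)$ over $t\ne0$. Its components have dimension at least $M+1$, while its fibre over $0$ has dimension $M$. So the two sets coincide.

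Let $\cN_{X_i}$ and $\cN_{Y_l}$ be the components of $\cL_0(X)$ and $\cL_0(Y)$. Then the components of $\cL_0(X\times Y)$ are the varieties $\cN_{X_i\times Y_l}$. For a common $q$, their sheets are the graphs of pairs $(w_\sigma(u_1,\tau),w_\omega(u_2,\tau))$. The order in $\tau$ of the difference of two such pairs is the minimum of the orders of its two components. Hence
$$R(\cN_{X_i\times Y_l})\cong R(\cN_{X_i})R(\cN_{Y_l}).$$
Since $\dim X_i\le N_1$ and $\dim Y_l\le N_2$, Proposition \ref{prod} gives
\begin{align*}
b_N(X_i\times Y_l)&=b_{N_1}(X_i)b_{N_2}(Y_l),\\
b_{N-1}(X_i\times Y_l)&=b_{N_1}(X_i)b_{N_2-1}(Y_l)+b_{N_1-1}(X_i)b_{N_2}(Y_l).
\end{align*}
Now apply Proposition \ref{read} to $X$, $Y$ and $X\times Y$, and use distributivity.
\end{proof}

\section{\texorpdfstring{$\GSDS(X,Y)$ for arbitrary varieties $X$, $Y$}{GSDS(X,Y) for arbitrary varieties X, Y}}

\begin{theorem}\label{main}
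Let $X,Y\subset\C^N$ be irreducible nonlinear varieties with $\dim X+\dim Y=N$. A general plane section $C'$ of $\GSDS(X,Y)$ is an irreducible curve, and
\begin{align*}
\deg C'&=d_1m_2+d_2m_1,\\
k(C')&=d_1k_2+d_2k_1+m_1m_2,\\
c(C')&=d_1c_2+d_2c_1+3m_1m_2+\kappa_1m_2+\kappa_2m_1,\\
2n(C')&=\langle A_1,B_2\rangle+\langle A_2,B_1\rangle+2d_1d_2m_1m_2-k(C')-3c(C'),\\
2g(C')-2&=k(C')+c(C')-\deg C'-[A_1,B_2]-[A_2,B_1].
\end{align*}
If $X$ and $Y$ are smooth, then all singularities of $C'$ are ordinary cusps and nodes, $\kappa_1=\kappa_2=0$, and
$$\chi(C')=\deg C'-k(C')-c(C')-n(C').$$
\end{theorem}

\begin{proof}
We know that $C'=B_Z$ for $Z=X\times Y$, and we prove the assertions for $B_Z$ without any condition on the ambient spaces. Multiplying by $\C$ and enlarging these spaces, we may assume that the dimensions $N_1,N_2$ and the codimensions $\epsilon_1,\epsilon_2$ of $X,Y$ are at least $2$. From now on $N=N_1+N_2$ and $\epsilon=\epsilon_1+\epsilon_2$, and the invariants \eqref{inv} without an index refer to $Z$.

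\smallskip
{\bf Step 1:} The degree and irreducibility.

Proposition \ref{prod} and \eqref{dmk} give
$$m=d_1m_2+d_2m_1,\qquad k=d_1k_2+d_2k_1+m_1m_2 .$$
In particular $k>0$. A general surface section $S$ of $Z$ is irreducible and $B_S=B_Z$, so $b_0(S)=k>0$. This means that the map $(z,[\xi])\mapsto[\xi]$ on $\PP\cN_S$ is dominant. By Bertini's theorem the preimage of a general line is irreducible. This preimage is the curve $C_1$ of $S$, so $C'$ is irreducible by Lemma \ref{polar}.

\smallskip
{\bf Step 2:} The cusps.

The curve $C_{N+1}$ consists of $d$ disjoint projective lines. By Lemmas \ref{pl} and \ref{polar},
$$\chi(\widetilde C_{N+1})=2d,\qquad\chi(\widetilde C_N)=d-m-\kappa,\qquad\chi(\widetilde C_{N-1})=m-k-c .$$
Substituting into Lemma \ref{adj} we find
\begin{align*}
\lambda_N&=-\epsilon d,\\
\lambda_{N-1}&=\kappa-Nd-(\epsilon-2)m,\\
\lambda_{N-2}&=c-(N-1)m-(\epsilon-1)k .
\end{align*}
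The same formulas hold for $X$ and $Y$. By Proposition \ref{prod}, $\lambda_{N-2}(Z)$ is the sum of
$$d_2\bigl(c_1-(N_1-1)m_1-(\epsilon_1-1)k_1\bigr)+m_2\bigl(\kappa_1-N_1d_1-(\epsilon_1-2)m_1\bigr)-k_2\epsilon_1d_1$$
and of the same expression with the indices interchanged. By Step 1 this sum equals
$$d_1c_2+d_2c_1+3m_1m_2+\kappa_1m_2+\kappa_2m_1-(N-1)m-(\epsilon-1)k .$$
Comparing the two expressions for $\lambda_{N-2}(Z)$ gives the formula for $c$.

\smallskip
{\bf Step 3:} The nodes.

By Theorem \ref{infty}, $R(C')$ is the sum of $R(A_1)R(B_2)$ and $R(B_1)R(A_2)$. These have $d_1m_2$ and $d_2m_1$ elements. Summing $\rho$ over all ordered pairs of distinct roots and using Lemma \ref{pl}, we get
$$k+2n(C')+3c=\langle A_1,B_2\rangle+\langle A_2,B_1\rangle+2d_1d_2m_1m_2 .$$

\smallskip
{\bf Step 4:} The genus.

The product of orbits of lengths $i$ and $i'$ consists of $\gcd(i,i')$ orbits. So, by Theorem \ref{infty}, $C'$ has $[A_1,B_2]+[A_2,B_1]$ branches at infinity. Adding this number to $\chi(\widetilde{C'})=m-k-c$ gives $2-2g(C')$.

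\smallskip
{\bf Step 5:} The smooth case.

If $X$ and $Y$ are smooth, then so is $S$, and its general projection to $\C^2$ is finite. By Theorem \ref{mather}, $C'$ has only ordinary cusps and nodes. Hence $\chi(C')=\chi(\widetilde{C'})-n(C')$. A general plane projection of a smooth curve is an immersion, so $\kappa_1=\kappa_2=0$.
\end{proof}

For a plane curve $X$ the curve $A_1$ is an affine image of $X$, and $B_1$ consists of $m_1=k(X)$ parallel lines. Thus $k_1=c_1=0$ and $\kappa_1=c(X)$. Recall that $g_1$ is the genus of $X$, that $\nu_1=n(X)$, and that $e_1=\#(X\cap(X+v))$ for a general vector $v$.

\begin{corollary}\label{curves}
Let $X,Y\subset\C^2$ be any irreducible curves other than lines. Then $\GSDS(X,Y)$ has degree $d_1m_2+d_2m_1$, genus $(m_1-1)(m_2-1)+m_1g_2+m_2g_1$, and
\begin{align*}
c&=3m_1m_2+\kappa_1m_2+\kappa_2m_1,\\
n&=m_1m_2(d_1d_2-4)+e_1\binom{m_2}{2}+e_2\binom{m_1}{2}+\nu_1m_2+\nu_2m_1.
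\end{align*}
If $X$ and $Y$ have only ordinary cusps and nodes in $\C^2$, then so has $\GSDS(X,Y)$.
\end{corollary}

\begin{proof}
The degree and $c$ are given by Theorem \ref{main}. In general coordinates and for general $s$, the curves $X$ and $X+(0,s)$ meet transversally. So $e_1$ is the degree of the resultant $\prod_{\varphi,\varphi'}(\varphi-\varphi'-s)$, where $\varphi,\varphi'$ run over the roots of $X$. That is,
\begin{equation}\label{e}
e_1=\sum_{\varphi\ne\varphi'}\max\{\deg(\varphi-\varphi'),0\}.
\end{equation}
Distinct roots of $B_2$ differ by nonzero constants. Separating the terms with $\psi=\psi'$ in \eqref{pair} and using Lemma \ref{pl}, we get
$$\langle A_1,B_2\rangle=m_2(m_1+2\nu_1+3\kappa_1)+m_2(m_2-1)e_1 .$$
By the same lemma $X$ has $2-2g_1-d_1+m_1+\kappa_1$ branches at infinity, and $[A_1,B_2]$ is $m_2$ times this number. Substitution into Theorem \ref{main} gives $n$ and the genus.

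For the last assertion replace $X,Y$ by their general affine images. Let $C\subset\widetilde X\times\widetilde Y$ be the curve of pairs with parallel tangents. The Gauss maps are nonconstant, so $C$ is the closure of the critical curve, which is irreducible by Step 1. Replacing $Y$ by $sY$ does not change $C$, so we may consider the image of $C$ under $x+sy$ for general $s$. By Theorem \ref{mather} we need only examine the images of the finitely many points $(x_0,y_0)\in C$ lying over $\Sing(X\times Y)$. We show that they are smooth points of the image curve.

Suppose that $x_0$ lies over $\Sing X$. By general position, $y_0$ is a smooth point of $Y$ and not a flex. So $C\to\widetilde X$ is a local isomorphism at $(x_0,y_0)$. At a branch of a node we have $dx\ne0$. At an ordinary cusp the Gauss map of $X$ is unramified, so $dy\ne0$. In both cases $x+sy$ is an immersion at $(x_0,y_0)$ for general $s$.

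The two tangents at a node are distinct, so no other point of $C$ has the same image in $X\times Y$ as $(x_0,y_0)$. Each other point therefore satisfies $x-x_0+s(y-y_0)=0$ for at most one $s$. If infinitely many values of $s$ occurred, this equation would hold on all of $C$ with a nonconstant rational function $s$. Then $dx+s\,dy+(y-y_0)\,ds=0$. As $dx$ is parallel to $dy$, all tangents of $Y$ would pass through $y_0$, and $Y$ would be a line. So for general $s$ no other branch passes through $x_0+sy_0$.
\end{proof}

\begin{corollary}\label{max}
Let $X,Y\subset\C^2$ be smooth irreducible curves of degrees $d_1,d_2\ge2$. The numbers of cusps and nodes of $\GSDS(X,Y)$ are at most the numbers \eqref{old}. In either case equality holds if and only if $X$ has $d_1$ and $Y$ has $d_2$ distinct points at infinity.
\end{corollary}

\begin{proof}
By Lemma \ref{pl}, $m_1=\sum_{\varphi\ne\varphi'}\deg(\varphi-\varphi')$. With \eqref{e} this gives
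$$1\le m_i\le e_i\le d_i(d_i-1).$$
Moreover $m_i=d_i(d_i-1)$ exactly when all differences of roots have degree $1$, that is, when the points at infinity are distinct. The expressions in Corollary \ref{curves} are nondecreasing in $m_i$ and $e_i$. For $m_i=e_i=d_i(d_i-1)$ they equal \eqref{old}, and they are strictly smaller if some $m_i<d_i(d_i-1)$.
\end{proof}

\begin{remark}
For generic curves we get $\chi(\widetilde{C'})=-d_1d_2(4d_1d_2-5(d_1+d_2)+6)$. This number is stated as $\chi(C')$ in \cite[Theorem 4.1]{dfj}, but Step 4 of the proof there computes it for the normalization. The Euler characteristic of $C'$ itself is smaller by $n(C')$.
\end{remark}

\begin{example}
The cubics $xy^2=1$ and $xy=x^3+1$ are both isomorphic to $\C^*$ and have $m=3$. The first has $e=4$ and the second has $e=3$. In both cases $\GSDS(X,X)$ has degree $18$, genus $4$ and $27$ cusps. It has $69$ nodes in the first case and $63$ in the second. So the invariant $e$ cannot be omitted.
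\end{example}

\begin{example}
In $\C^4$ take the surfaces $X=\{(u,u^a,v,v^b)\}$, where $2\le a\le b$, and $Y=\{(u,u^2,v,0)\}$. The curve $y=x^a$ has $a$ roots, which form one orbit and have mutual $\rho$ equal to $1/a$. The curve $B_2$ is a line. Theorem \ref{infty} gives
$$\langle A_1,B_2\rangle=(a-1)b^2+a(b-1),\qquad[A_1,B_2]=\gcd(a,b).$$
Thus both the maximum and the greatest common divisor in \eqref{pair} matter already for smooth surfaces.
\end{example}

We end by showing that the invariants of Theorem \ref{main} do not determine the next stratum.

\begin{proposition}\label{swallow}
Let $X\subset\C^3$ be a sphere. Let $Y\subset\C^2\times\{0\}$ be the complement of a general line in a smooth projective quartic with $r$ hyperflexes. Then the map $\Phi\colon X\times Y\to\C^3$ has $112-2r$ swallowtail points.
\end{proposition}

\begin{proof}
After affine changes of coordinates we may assume that $\Phi(x,y)=x+y$, that $Y\subset\{w=0\}$ and that $X=\{Q(u,v)+w^2=1\}$, where $Q$ is a general quadratic form. The fibre over $(p,w)\in\C^2\times\C$ is the intersection of $Y$ with the conic $Q(y-p)=1-w^2$. By Theorem \ref{mather} its points have multiplicity at most $4$, and the swallowtails are the points of multiplicity $4$.

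The functions $1,u,v,Q$ span a linear series of degree $8$ and dimension $3$ on the quartic, which has genus $3$. By Pl\"ucker's formula its total ramification weight is $4\cdot8+12\cdot2=56$. At the points at infinity the vanishing orders are $0,1,2,3$, so these points have weight $0$.

At a flex $y_0$ the function $Q(y-y_0)$ has order $2$, and the only member of order at least $3$ is the tangent line. So flexes give no swallowtails. A hyperflex has weight $1$ and an ordinary flex has weight $0$.

At any other point, affine functions give the orders $0,1,2$. The last order, which is $3$ or $4$, is given by a unique conic $Q(y-p)=\beta$. Hence there are exactly $56-r$ points at which such a conic has contact $4$. Scaling $Q$ keeps these conics and scales the numbers $\beta$, so all $\beta\ne1$ for general $Q$. Each of these points gives two swallowtails, with $w=\pm\sqrt{1-\beta}$.
\end{proof}

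A general quartic has $r=0$ and the Fermat quartic has $r=12$, so they give $112$ and $88$ swallowtails. Yet they have the same invariants \eqref{inv} and the same configurations $R(A_Y)$ and $R(B_Y)$.

\end{document}
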